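\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spread}{spread}
\DeclareMathOperator{\depth}{depth}
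\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\size}[1]{\lVert #1\rVert}

\title[Betti tables under localization and flat descent]{Betti tables of tangent cones are bounded under localization and flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Betti numbers, tangent cone, regularity, spread, flat descent, Stillman's conjecture.}

\begin{document}

\begin{abstract}
De Stefani, Jeffries, KC and N\'u\~nez-Betancourt proved that a coherent sheaf on a quasi-excellent Noetherian scheme has only finitely many graded Betti tables. We determine exactly which Noetherian schemes have this finiteness property. It passes to schemes of finite type, descends along faithfully flat morphisms, and can be tested at closed points. In particular, it holds for every scheme of finite type over an arbitrary Noetherian local ring. The reason is local: the graded Betti table of a module leaves only finitely many possibilities for the tables of its localizations, and for the table of any module from which it arises by flat local base change. These possibilities do not depend on the ring, its dimension, or its characteristic. We also show that Cohen--Macaulay local rings of a given multiplicity, of all dimensions together, have only finitely many graded Betti tables.
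\end{abstract}

\maketitle

Let $M$ be a finitely generated module over a Noetherian local ring $(A,\m,k)$. The associated graded module $\gr M$ is a module over the polynomial ring $P=\Sym_k(\m/\m^2)$, and the \emph{graded Betti table} $\beta(M)$ has entries
\[
\beta_{i,j}(M)=\dim_k[\Tor_i^P(\gr M,k)]_j .
\]
The \emph{spread} of $M$ is the largest $j$ for which some $\beta_{i,j}(M)$ is nonzero. The graded Betti tables of a coherent sheaf are those of its stalks.

De Stefani, Jeffries, KC and N\'u\~nez-Betancourt \cite[Theorem A]{DJKN} showed that on a quasi-excellent Noetherian scheme, or more generally one with the J$_2$-property, a coherent sheaf has finitely many graded Betti tables, each occurring on a constructible set. As they point out, a construction of Hochster \cite{Hochster} shows that some hypothesis is needed. Our main result gives the necessary and sufficient hypothesis for each of the two conclusions.

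\begin{introthm}\label{thmA}
The following conditions on a Noetherian scheme $X$ are equivalent.
\begin{enumerate}[\rm(1)]
\item Every coherent sheaf on $X$ has finitely many graded Betti tables.
\item Every scheme of finite type over $X$ satisfies {\rm(1)}.
\item Every integral closed subscheme $Z\subseteq X$ has a nonempty open subset on which $\spread(\cO_{Z,z})$ is bounded.
\item There is a faithfully flat morphism $Y\to X$ from a Noetherian scheme satisfying {\rm(1)}.
\end{enumerate}
Moreover, the loci of constant graded Betti table are constructible for every coherent sheaf on $X$ if and only if every integral closed subscheme of $X$ has a nonempty regular open subset.
\end{introthm}

A local ring is regular exactly when its spread is zero, so the schemes treated in \cite{DJKN} satisfy (3) with the bound zero. The sufficiency in the last assertion is what is proved there.

Example 1.1 of \cite{DJKN} shows that regularity and spread can increase under localization. The next theorem is a substitute for semicontinuity, valid over every Noetherian local ring. Define the \emph{size} of $M$ by
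\[
\size{M}=\max\{\mu(M),\spread(M)\},
\]
where $\mu$ is the minimal number of generators. There are only finitely many graded Betti tables of each size; see Lemma~\ref{lem-basic}.

\begin{introthm}\label{thmB}
There is a function $f\colon\mathbb N\to\mathbb N$ such that the following hold for every Noetherian local ring $A$ and every finitely generated $A$-module $M$.
\begin{enumerate}[\rm(1)]
\item $\size{M_\p}\le f(\size M)$ for every prime ideal $\p$ of $A$.
\item $\size M\le f(\size{M\otimes_AB})$ for every flat local homomorphism $A\to B$ of Noetherian local rings.
\item If the closed fiber of $A\to B$ has finite length $r$, then $\size{M\otimes_AB}\le f(\max\{\size M,r\})$.
\end{enumerate}
\end{introthm}

Parts (1) and (2) extend to arbitrary singularities the theorems that regularity localizes and descends along flat local maps. Part (1) contains Stillman's conjecture (Example~\ref{ex-stillman}), and the corresponding statement for Castelnuovo--Mumford regularity is false (Example~\ref{ex-reg}). One step in the proof of (2) uses ultraproducts, so we do not obtain an explicit $f$.

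\begin{introcor}\label{corC}
A coherent sheaf on a Noetherian scheme has finitely many graded Betti tables if it has finitely many at the closed points. If $X$ is of finite type over a Noetherian semilocal ring, then every coherent sheaf on $X$ has finitely many graded Betti tables. In particular, the regularity, spread and codepth of $\cO_{X,x}$ are bounded.
\end{introcor}

This gives the bound on spread asked for in \cite[3.2]{BILMP} for all such schemes. Constructibility can fail for them (Example~\ref{ex-FR}), so the corollary cannot be obtained from the stratification of \cite{DJKN}.

Srinivas and Trivedi \cite{ST} proved that Cohen--Macaulay local rings of given multiplicity \emph{and dimension} have finitely many Hilbert functions. Rossi, Trung and Valla \cite{RTV} bounded the regularity of any local ring in terms of its dimension and an extended degree. For a class of rings with reduced tangent cone, bounds in terms of the multiplicity alone appear in \cite[Theorem 5.4]{DRV}. Our method removes the dimension for all Cohen--Macaulay rings.

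\begin{introcor}\label{corD}
For each $e$, the Cohen--Macaulay local rings of multiplicity $e$, of any dimension and characteristic, have only finitely many graded Betti tables.
\end{introcor}

All of these results rest on Theorem~\ref{key}, which measures the size of a module by the annihilators of its local cohomology. Its main external input is Ananyan and Hochster's solution of Stillman's conjecture \cite{AH}. The idea of deriving uniform Artin--Rees bounds from annihilators of homology goes back to Huneke \cite{Huneke}; see also \cite{AHS}. Theorem~\ref{thmB}(2) is in the spirit of Lech's conjecture on multiplicities, of which a proof was recently given in \cite{OAI}. We do not use that result.

\section{Preliminaries.}

Local rings are Noetherian, and modules are finitely generated unless they are constructed otherwise. We write $\ell$ for length and $e$ for multiplicity, and we set $\size 0=0$. We say that a quantity $a$ is \emph{bounded in terms of} $b$ if $a\le g(b)$ for a nondecreasing function $g\colon\mathbb N\to\mathbb N$ that is independent of all the rings and modules involved.

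\subsection{Betti tables and size}
For $M=A$, the spread defined above is the invariant of Avramov, Iyengar and Miller \cite[3.8]{AIM}; see \cite[\S1.3]{DJKN}. When the ring needs to be specified we write $\size M_A$.

\begin{lemma}\label{lem-basic}
Let $M$ be a module over a local ring $(A,\m,k)$.
\begin{enumerate}[\rm(1)]
\item The table $\beta(M)$ lies in a finite set that depends only on $\size M$.
\item If $A\to B$ is flat and local with regular closed fiber, then $\beta(M\otimes_AB)=\beta(M)$.
\item If $A'\to A$ is a surjection of local rings and $r=\edim A'-\edim A$, then $\size M_A\le\size M_{A'}\le\size M_A+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s=\size M$. Since $\beta_{i,j}=0$ for $j<i$, we have $\pdim_P\gr M\le s$. After enlarging $k$ and factoring out a $\gr M$-regular sequence of linear forms, we may assume that $P$ has at most $s$ variables. Computing $\Tor$ by the Koszul complex then bounds $\beta_{i,j}$ for $j\le s$.

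(2) By flatness, $\gr_{\m B}(M\otimes_AB)=\gr M\otimes_kB/\m B$ is free over the regular ring $B/\m B$. Hironaka's normal flatness isomorphism \cite[Proposition 2.5]{DJKN} gives $\gr(M\otimes_AB)\cong\gr M\otimes_k\gr(B/\m B)$, compatibly with the same isomorphism for $M=A$. The second factor is a polynomial ring over an extension field of $k$.

(3) The minimal graded resolution for $A'$ is obtained from the one for $A$ by tensoring with the Koszul complex on $r$ new variables.
\end{proof}

Thus, in studying $\beta(M)$, we may complete $A$ and then replace it by a complete regular local ring of dimension $\edim A$ that maps onto it.

\subsection{Colengths}
A \emph{scalar extension} of a local ring $(R,\m)$ is a flat local homomorphism $R\to R'$ such that $\m R'$ is the maximal ideal. For $j\ge0$ define
\[
\lambda_j(R)=\inf\ \ell\big(R'/(w_1,\dots,w_j)\big)\in\mathbb N\cup\{\infty\},
\]
where $R'$ runs over the scalar extensions of $R$ and $w_1,\dots,w_j\in\m R'$. For the zero ring put $\lambda_j=0$. When $j=\dim R$, this is a version of Schoutens's parameter degree \cite{Schoutens}.

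Let $x_1,\dots,x_n$ generate $\m$, and let $\tau=(\tau_{ab})$ be a matrix of indeterminates with $n$ columns. Then $R(\tau)=R[\tau]_{\m R[\tau]}$ is a scalar extension of $R$. We call $z_a=\sum_b\tau_{ab}x_b$ \emph{generic elements}.

\begin{lemma}\label{lem-lambda}
Let $(R,\m)$ be a local ring.
\begin{enumerate}[\rm(1)]
\item $\lambda_j(R)=\ell(R(\tau)/(z_1,\dots,z_j))$. Hence $\lambda_j$ is unchanged by scalar extension and does not increase on passing to a quotient, and $\lambda_{j+r}(R)\le\lambda_j(R/(y_1,\dots,y_r))$ for $y_1,\dots,y_r\in\m$.
\item If $R$ is Cohen--Macaulay of dimension $j$, then $\lambda_j(R)=e(R)$.
\item If $R\to R'$ is flat and local with closed fiber of length $r$, then $\lambda_j(R')\le r\lambda_j(R)$.
\item If $R\to Q$ is flat and local with regular closed fiber of dimension $s$, then $\lambda_j(R)\le\lambda_{j+s}(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
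(1) The right side is unchanged by scalar extension if we keep the same $x_b$. So it suffices to show that it is at most $c=\ell(R/(w_1,\dots,w_j))$ for any $w_a=\sum_b\alpha_{ab}x_b$ with $c$ finite. Let $Y$ be the localization of $R[\tau]/((z_1,\dots,z_j)+\m^{c+1})$ at $(\m,\tau-\alpha)$. Its only minimal prime is $\m Y$, and $\tau-\alpha$ is a regular system of parameters of $Y/\m Y$. By the associativity formula,
\[
\ell(Y_{\m Y})=e((\tau-\alpha);Y)\le\ell(Y/(\tau-\alpha)Y)=c.
\]
Thus $\m^c$ kills $Y_{\m Y}$. By Nakayama's lemma $Y_{\m Y}=R(\tau)/(z_1,\dots,z_j)$, which proves the formula.

(2) Every parameter ideal has colength at least $e(R)$, and a minimal reduction of the maximal ideal attains this value once the residue field is infinite.

(3) Extending along $R(\tau)\to R'(\tau)$ multiplies lengths by $r$.

(4) Lift a regular system of parameters of $Q/\m Q$ to $y_1,\dots,y_s\in Q$. By the fiberwise criterion for flatness, $Q$ is a scalar extension of $R[y]_{(\m,y)}$, so we may assume that these rings are equal. Form $j+s$ generic elements from the generators $x_b$ and $y_1,\dots,y_s$. After row operations over $R(\tau)$, they consist of $j$ elements of $\m R(\tau)$ and $s$ elements $y_b-m_b$ with $m_b\in\m R(\tau)$. The quotient by them is therefore a quotient of $R(\tau)$ by $j$ elements.
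\end{proof}

\subsection{Results from the literature}

\begin{chunk}\label{stillman}
(Ananyan--Hochster \cite[Theorem D(a)]{AH}.) Fix $b$. The cokernels of graded maps $\bigoplus_{l=1}^mP(-d_l)\to P^r$, where $P$ is any standard graded polynomial ring over any field and $0\le m,r,d_l\le b$, have only finitely many graded Betti tables. Consequently the kernels of these maps are generated by boundedly many homogeneous elements of bounded degree. (The field is algebraically closed in \cite{AH}, but extending it does not change Betti numbers.)
\end{chunk}

\begin{chunk}\label{lift}
(See \cite[Theorem 1.8]{RS}.) Let $(S,\n)$ be a regular local ring and $M$ an $S$-module. The minimal graded free resolution of $\gr M$ over $\gr S$ lifts to a free resolution of $M$ with the same ranks. Here lifting means that each matrix entry of prescribed degree $d$ is replaced by an element of $\n^d$ having that entry as its class in degree $d$, where $\n^d=S$ for $d\le0$.
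\end{chunk}

\begin{chunk}\label{nagata}
(Nagata.) If $C$ is an excellent equidimensional local ring, then $e(C_\p)\le e(C)$ for every prime $\p$ \cite[Theorem 40.1]{Nagata}. If $(Q,\q)$ is local, $x\in\q\smallsetminus\q^2$ is a nonzerodivisor, and $L$ is a nonzero $Q/(x)$-module with $\pdim_QL<\infty$, then $\pdim_{Q/(x)}L=\pdim_QL-1$ \cite[Theorem 2.2.3]{Avramov}.
\end{chunk}

\begin{chunk}\label{cohen}
(Avramov--Foxby--Herzog \cite[Theorem 1.1]{AFH}.) A local homomorphism $R\to R'$ with $R'$ complete factors as a flat local homomorphism $R\to Q$ with regular closed fiber, followed by a surjection $Q\to R'$.
\end{chunk}

\begin{chunk}\label{bigCM}
(Hochster in equal characteristic, Andr\'e \cite{Andre} in general.) If $y$ is a system of parameters of a local ring, then there is a module $W$, not necessarily finitely generated, such that $y$ is $W$-regular and $W\ne yW$.
\end{chunk}

\subsection{Examples}

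\begin{example}\label{ex-reg}
The regularity of $A_\p$ is not bounded in terms of that of $A$. Let $e\ge2$, let $B=k[[s]][t]/(t^e)$, and let $A=k[[s]]+sB$. Then $A$ is a one-dimensional Cohen--Macaulay local ring with $\m^2=s\m$, so $\reg(A)=1$. Its localization at the minimal prime is $k((s))[t]/(t^e)$, which has regularity $e-1$.
\end{example}

\begin{example}\label{ex-stillman}
Theorem~\ref{thmB}(1) implies Stillman's conjecture. Let $h_1,\dots,h_r\in k[x_1,\dots,x_n]$ be forms of degrees between $1$ and $D$. Over $k[x,y,w]_{(x,y,w)}$, let $M$ have generators $e_0,\dots,e_r$ and relations
\[
w^{D+2}h_le_0+y^{D+1}e_l\qquad(1\le l\le r).
\]
The initial forms $y^{D+1}e_l$ have no syzygies, so $\size M\le\max\{r,D\}+1$. At $\p=(x,y)$ the initial forms are unit multiples of the $h_le_0$, and every relation has its $e_0$-coordinate in $(h_1,\dots,h_r)$. Hence $k(w)[x,y]/(h_1,\dots,h_r)$ is a direct summand of $\gr M_\p$, and its projective dimension is at most $\size{M_\p}$.
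\end{example}

\begin{example}\label{ex-FR}
Ferrand and Raynaud \cite{FR} constructed a local domain $A$ whose Cohen--Macaulay locus is not open. By Nagata's criterion \cite[Theorem 24.5]{Matsumura}, some integral closed subscheme of $\Spec A$ has no nonempty regular open subset. So by Theorem~\ref{thmA} constructibility fails for some $A$-module, while by Corollary~\ref{corC} finiteness holds for all of them.
\end{example}

\section{Main results}

Let $(S,\n,k)$ be a regular local ring and $M$ an $S$-module with a finite free resolution $(F,d)$. For $i\ge1$, let $\ff_i(M)$ be the ideal of $r_i\times r_i$ minors of $d_i$, where $r_i$ is the rank of $d_i$. It does not depend on $F$, because $F$ is the direct sum of the minimal resolution and a split exact complex. Put $\fa_i(M)=\ann_S\Ext^i_S(M,S)$. Everything else will be deduced from the following criterion.

\begin{theorem}\label{key}
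Let $S$ be a regular local ring of dimension $n$, and let $M$ be a nonzero $S$-module of projective dimension $p$. Each of the three numbers $\size M$,
\begin{align*}
\Phi(M)&=\max\{\mu(M),\ p,\ \lambda_{n-i}(S/\ff_i(M))\text{ for }1\le i\le p\},\\
\Psi(M)&=\max\{\mu(M),\ p,\ \lambda_{n-i}(S/\fa_i(M))\text{ for }1\le i\le p\}
\end{align*}
is bounded in terms of either of the other two.
\end{theorem}

The substance is the bound on $\size M$ in terms of $\Psi(M)$. We first show that $\Psi(M)$ bounds an Artin--Rees number, and then that this number bounds the Betti table.

\subsection{From annihilators to Artin--Rees numbers}
Fix a regular system of parameters $x_1,\dots,x_n$ of $S$, and let
\[
T=\bigoplus_{N\in\mathbb Z}\n^Nu^{-N}\subseteq S[u,u^{-1}]
\]
be the extended Rees algebra, with $\deg u=-1$. Put $X_b=x_b/u$, so that $T/uT=\gr S=k[X_1,\dots,X_n]$. A sequence is \emph{weakly regular} on a module if it satisfies the definition of a regular sequence, except that the final quotient may be zero.

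\begin{lemma}\label{lem-height}
Let $1\le i\le n$, and let $\fa\subseteq S$ be an ideal with $\lambda_{n-i}(S/\fa)\le c$. Then there is a sequence $g_1,\dots,g_i\in T$, weakly regular on $T/uT$, with $u^cg_s\in\fa T$ for all $s$.
\end{lemma}

\begin{proof}
Let $\fb=(\fa T:_Tu^c)$, a homogeneous ideal. It suffices to show that its image in the polynomial ring $T/uT$ is the unit ideal or has height at least $i$. So let $\fP\ni u$ be a homogeneous prime of $T$ whose image has height less than $i$. We must show that $u^c\in\fa T_\fP$.

Put $j=n-i$. The variety $V=\Proj(T/\fP)\subseteq\mathbb P^{n-1}_k$ has dimension at least $j$. After renumbering, $X_n\notin\fP$. By Lemma~\ref{lem-lambda}(1), applied with a $j\times n$ matrix $\tau$, there is $\delta\in S[\tau]\smallsetminus\n S[\tau]$ with
\[
\delta x_n^c\in\fa S[\tau]+(z_1,\dots,z_j).
\]
Let $\tau'$ consist of the first $n-1$ columns of $\tau$. Define an $S[\tau']$-algebra map $\psi\colon S[\tau]\to T_\fP[\tau']$ by $\psi(\tau_{an})=-\sum_{b<n}\tau_{ab}X_b/X_n$. Then $\psi(z_a)=0$ for all $a$, and so
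\[
\psi(\delta)\,u^cX_n^c\in\fa T_\fP[\tau'].
\]
It remains to see that some coefficient of $\psi(\delta)$ is a unit of $T_\fP$. If not, the nonzero polynomial $\overline\delta\in k[\tau]$ vanishes at every $j\times n$ matrix over $\overline k$ whose kernel contains a point of $V(\overline k)$ with $X_n\ne0$. But a general linear subspace of codimension $j$ meets $V$ outside the hyperplane $X_n=0$, because $\dim V\ge j$. So $\overline\delta$ vanishes at a general matrix, a contradiction.
\end{proof}

\begin{lemma}\label{lem-AR}
Let $M$ be an $S$-module of projective dimension $p$. Let $\overline S$ be a regular quotient of $S$ of dimension $m\ge p$, and suppose that $\lambda_{m-i}(\overline S/\fa_i(M)\overline S)\le c$ for $1\le i\le p$. Then, with $a=cp^2$, the map
\[
\Tor_1^S(M,\overline S/\n^{N+a}\overline S)\longrightarrow\Tor_1^S(M,\overline S/\n^N\overline S)
\]
is zero for every $N\ge0$.
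\end{lemma}

\begin{proof}
In this proof $T$ is the extended Rees algebra of $\overline S$. Consider the $T$-module
\[
W=T[u^{-1}]/T=\bigoplus_{N>0}(\overline S/\n^N\overline S)\,u^{-N}.
\]
The assertion is that $u^a$ kills $\Tor^S_1(M,W)$.

Fix $1\le i\le p$ and put $E_i=\Ext^i_S(M,S)$. Choose $g_1,\dots,g_i$ by Lemma~\ref{lem-height} for the ideal $\fa_i(M)\overline S$. This sequence is weakly regular on each $T/u^NT$, and hence on their direct limit $W$. Let $W_s=W/(g_1,\dots,g_s)W$. We claim that
\[
u^{c(r+1)}\Ext^r_S(E_i,W_s)=0\qquad\text{whenever }r+s<i.
\]
Indeed, this $T$-module is killed by $\fa_i(M)T$, and thus by $u^cg_{s+1}$. By the exact sequence
\[
0\longrightarrow W_s\xrightarrow{\ g_{s+1}\ }W_s\longrightarrow W_{s+1}\longrightarrow0,
\]
the submodule $u^c\Ext^r_S(E_i,W_s)$ lies in the image of $\Ext^{r-1}_S(E_i,W_{s+1})$. The latter module is zero if $r=0$, so the claim follows by induction on $r$.

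If $F$ is a finite free resolution of $M$, then $F\otimes_SW=\Hom_S(\Hom_S(F,S),W)$. This gives a spectral sequence of $T$-modules
\[
\Ext^r_S(E_i,W)\Longrightarrow\Tor^S_{i-r}(M,W).
\]
Hence $\Tor_1^S(M,W)$ has a filtration whose factors are subquotients of $\Ext^{i-1}_S(E_i,W)$ for $1\le i\le p$. The $i$th factor is killed by $u^{ci}$, and $\sum_{i=1}^pci\le a$.
\end{proof}

\subsection{From Artin--Rees numbers to Betti tables}

\begin{lemma}\label{lem-buchberger}
Let $M=F/Z$, where $F$ is a free $S$-module. Suppose that $\mu(F)\le b$, that $\mu(Z)\le b$, and that $Z\cap\n^{N+a}F\subseteq\n^NZ$ for all $N\ge0$. Then $\size M$ is bounded in terms of $\max\{a,b\}$.
\end{lemma}

\begin{proof}
Let $U_0$ be the $T$-submodule of $F_T=F\otimes_ST$ generated by $Z$, and let $U_s=(U_0:_{F_T}u^s)$. The component of $U_s$ in degree $N$ is $(\n^NF\cap\n^{N-s}Z)u^{-N}$. For $s=a$ this equals $(\n^NF\cap Z)u^{-N}$ by hypothesis. Therefore
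\[
\gr M=F_T/(U_a+uF_T).
\]
By \ref{stillman}, it is enough to show that each $U_s$ has homogeneous generators of nonnegative degree, whose number and degrees are bounded in terms of $b$ and $s$. This is clear for $s=0$.

Suppose that $v_1,\dots,v_m$ are such generators of $U_s$. By \ref{stillman}, the syzygies on their images in $F_T/uF_T$ have boundedly many homogeneous generators of bounded degree. Lift these generators to homogeneous vectors $\sigma_h\in T^m$. Then $\sum_l\sigma_{h,l}v_l=uw_h$ for homogeneous elements $w_h\in F_T$ of bounded positive degree.

We claim that the $v_l$ and the $w_h$ generate $U_{s+1}=(U_s:u)$. They lie in it. Conversely, if $uy=\sum_l\rho_lv_l$, then $\rho$ is a syzygy modulo $u$, so $\rho=\sum_ht_h\sigma_h+u\rho'$ for some $t_h\in T$ and $\rho'\in T^m$. Cancelling $u$ gives $y=\sum_ht_hw_h+\sum_l\rho'_lv_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
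All three numbers are unchanged by scalar extension, so we may assume that $k$ is infinite. We may also assume that $p\ge1$.

\emph{$\Phi(M)$ is bounded in terms of $\size M$.} Take the resolution $F$ given by \ref{lift}. Its length and ranks are bounded by Lemma~\ref{lem-basic}(1). Fix $1\le i\le p$, and let $I\subseteq\gr S$ be the ideal of $r_i\times r_i$ minors of the $i$th graded differential. Each nonzero minor has degree at most $D=r_i\size M$, and it is the initial form of the corresponding minor of $d_i$. If $I$ is the unit ideal, then so is $\ff_i(M)$. Otherwise $I$ has height at least $i$, by the Buchsbaum--Eisenbud criterion \cite{BE}. Modulo $n-i$ general linear forms, $I$ becomes an ideal of finite colength in a polynomial ring in $i$ variables. It then contains a regular sequence of $i$ forms of degree $D$, so its colength is at most $D^i$. Lifting the linear forms to $S$ gives $\lambda_{n-i}(S/\ff_i(M))\le D^i$.

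\emph{$\Psi(M)\le\Phi(M)$.} Let $\delta$ be an $r_i\times r_i$ minor of $d_i$. Since $d_i$ has rank $r_i$, Cramer's rule gives a map $\sigma\colon F_{i-1}\to F_i$ with $d_i\sigma d_i=\delta d_i$. By exactness, $\delta\cdot\mathrm{id}=\sigma d_i+d_{i+1}\theta$ for some $\theta\colon F_i\to F_{i+1}$. So $\delta$ kills $\Ext^i_S(M,S)$, and $\ff_i(M)\subseteq\fa_i(M)$.

\emph{$\size M$ is bounded in terms of $\Psi(M)$.} Put $c=\Psi(M)$ and $a=cp^2$. Write $M=F/Z$ with $F$ free of rank $\mu(M)$. We have $\Tor_1^S(M,S/\n^N)=(Z\cap\n^NF)/\n^NZ$. So Lemma~\ref{lem-AR}, with $\overline S=S$, gives $Z\cap\n^{N+a}F\subseteq\n^NZ$. In view of Lemma~\ref{lem-buchberger}, it remains to bound $\mu(Z)$.

Extend scalars to $S(\tau)$, where $\tau$ is an $n\times n$ matrix. The generic elements $z_1,\dots,z_n$ form a regular system of parameters. The first $n-p=\depth M$ of them form an $M$-regular sequence: adjoining a new row of $\tau$ only extends the associated primes of a module, and the new generic element lies in no extension of a nonmaximal prime. Let $\overline S=S(\tau)/(z_1,\dots,z_{n-p})$, which has dimension $p$. By Lemma~\ref{lem-lambda}(1),
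\[
\lambda_{p-i}(\overline S/\fa_i(M)\overline S)\le\ell\big(S(\tau)/(\fa_i(M),z_1,\dots,z_{n-i})\big)\le c.
\]
Since the sequence is $M$-regular, $\overline Z=Z\otimes_S\overline S$ embeds in $\overline F=F\otimes_S\overline S$. Lemma~\ref{lem-AR} over $S(\tau)$, with $N=1$, now says that $\overline Z\cap\n^{a+1}\overline F\subseteq\n\overline Z$. Hence
\[
\mu(Z)=\mu(\overline Z)\le\ell(\overline F/\n^{a+1}\overline F)=\mu(M)\binom{a+p}{p}.\qedhere
\]
\end{proof}

The criterion can be stated without a presentation.

\begin{corollary}\label{cor-intrinsic}
Let $M$ be a nonzero module over a complete local ring $(A,\m)$. Then $\size M$ and
\[
\max\big\{\mu(M),\ \edim A-\depth M,\ \lambda_j(A/\ann_A\HH^j_\m(M))\text{ for }j\ge0\big\}
\]
are bounded in terms of each other.
\end{corollary}

\begin{proof}
Choose a surjection $S\to A$ with $S$ complete and regular of dimension $n=\edim A$. Then $\pdim_SM=\edim A-\depth M$, and local duality gives $S/\fa_i(M)=A/\ann_A\HH^{n-i}_\m(M)$. The term with $j=n$ is at most $1$, and the terms with $j>n$ or $j<\depth M$ vanish. So the displayed number is $\Psi(M)$.
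\end{proof}

\begin{corollary}\label{cor-devissage}
Let $(A,\m)$ be a local ring.
\begin{enumerate}[\rm(1)]
\item If $0\to M'\to M\to M''\to0$ is exact, then $\size M$ is bounded in terms of $\max\{\size{M'},\size{M''}\}$.
\item If $y\in\m$ is $M$-regular, then $\size M$ is bounded in terms of $\size{M/yM}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $A=S$ is regular of dimension $n$, and that the modules are nonzero.

(1) Let $c=\max\{\Psi(M'),\Psi(M'')\}$. Then $\mu(M)\le2c$ and $\pdim M\le c$, and $\fa_i(M)\supseteq\fa_i(M')\fa_i(M'')$. Modulo $n-i$ generic elements, each of the two factors contains $\n^c$. So $\lambda_{n-i}(S/\fa_i(M))\le(2c)^i$, and $\Psi(M)$ is bounded.

(2) Let $S_1=S[Y]_{(\n,Y)}$ act on $M$ through $Y\mapsto y$. By Lemma~\ref{lem-basic}(3), it suffices to bound $\size M_{S_1}$. The minimal $S_1$-free resolution of $M$ reduces modulo $Y$ to the minimal $S$-free resolution of $M/yM$. Hence $\ff_i(M)S=\ff_i(M/yM)$, and
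\[
\lambda_{n+1-i}(S_1/\ff_i(M))\le\lambda_{n-i}(S/\ff_i(M/yM)).
\]
Thus $\Phi(M)$, computed over $S_1$, is at most $\Phi(M/yM)$.
\end{proof}

\subsection{Flat descent of colengths}
We need a uniform version of the new intersection theorem, with no bound on the ranks in the complex. The limit ring in the proof is Schoutens's cataproduct, which he used to prove asymptotic intersection theorems \cite{Schoutens}. The last step is the usual argument with big Cohen--Macaulay modules.

\begin{lemma}\label{lem-NIT}
Let $(C,\m)$ be a local ring with $\edim C\le c$, and let $0\to G_p\to\dots\to G_0\to0$ be a complex of free $C$-modules with $p\le c$. Suppose that $\HH_0(G/\m G)\ne0$ and that multiplication by each element of $\m^c$ is null-homotopic on $G$. Then there are $w_1,\dots,w_p\in\m$ such that $\ell(C/(w_1,\dots,w_p))$ is bounded in terms of $c$.
\end{lemma}

\begin{proof}
Suppose not. Then for some $c$ and $p$ there is a sequence of such data $(C_\nu,\m_\nu,G_\nu)$ in which any $p$ elements of $\m_\nu$ generate an ideal of colength greater than $\nu$. Fix a nonprincipal ultrafilter on the indices. Let $C^{(N)}$ and $G^{(N)}$ be the ultraproducts of the $C_\nu/\m_\nu^N$ and of the $G_\nu/\m_\nu^NG_\nu$.

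Choose $c$ generators of each $\m_\nu$. They define compatible elements $x_1,\dots,x_c$ generating the maximal ideals of the Artinian local rings $C^{(N)}$, and $C^{(N+1)}/(x)^N=C^{(N)}$. So $C_\infty=\varprojlim C^{(N)}$ is a complete Noetherian local ring with maximal ideal $\m_\infty=(x)$, and $C_\infty/\m_\infty^N=C^{(N)}$.

For fixed $N$ the rings $C_\nu/\m_\nu^N$ have bounded length. So the relations on a fixed number of their elements have boundedly many generators, and the equational criterion shows that the terms of $G^{(N)}$ are flat over $C^{(N)}$. Also $G^{(N+1)}/(x)^NG^{(N+1)}=G^{(N)}$. By \cite[Tag 0912]{Stacks}, $G_\infty=\varprojlim G^{(N)}$ is a complex of flat $C_\infty$-modules with $G_\infty/\m_\infty G_\infty=G^{(1)}$. We have $\HH_0(G^{(1)})\ne0$. The homotopies for the monomials of degree $c$ in the generators pass to the limit, so every element of $\m_\infty^c$ acts null-homotopically on $G_\infty$.

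Let $y_1,\dots,y_d\in\m_\infty^c$ be a system of parameters of $C_\infty$, let $K$ be its Koszul complex, and choose $W$ as in \ref{bigCM}. The cone of a null-homotopic map splits. Applying this $d$ times shows that $G_\infty$, shifted up by $d$, is a direct summand of $K\otimes G_\infty$. By flatness,
\[
\HH_d(G_\infty\otimes W/yW)\cong\HH_d(K\otimes G_\infty\otimes W)\supseteq\HH_0(G_\infty\otimes W).
\]
The module on the right maps onto $\HH_0(G^{(1)})\otimes W/\m_\infty W$, which is nonzero. Therefore $d\le p$.

It follows that $\m_\infty^N\subseteq(w_1,\dots,w_p)$ for some $N$ and some $w_i\in\m_\infty$. Reading this inclusion in $C^{(N+1)}$, we find for almost all $\nu$ elements $w_{i,\nu}\in\m_\nu$ with $\m_\nu^N\subseteq(w_{1,\nu},\dots,w_{p,\nu})+\m_\nu^{N+1}$. By Nakayama's lemma the ideals $(w_{1,\nu},\dots,w_{p,\nu})$ contain $\m_\nu^N$, so their colengths are bounded. This is a contradiction.
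\end{proof}

The inequality of embedding dimensions below is due to Lech \cite{Lech}. Cohen factorizations were applied to Lech's conjecture in a similar way by Ma \cite{Ma}.

\begin{proposition}\label{prop-lech}
Let $(R,\m)\to R'$ be a flat local homomorphism with Artinian closed fiber. Then $\edim R\le\edim R'$. If $\lambda_j(R')$ is finite, then $\lambda_j(R)$ is bounded in terms of $\lambda_j(R')$, independently of $j$.
\end{proposition}

\begin{proof}
We may replace $R'$ by any scalar extension, so assume it is complete. Factor the map as $R\to Q\to R'$ by \ref{cohen}, and let $s=\dim Q/\m Q$. Then $\edim Q=\edim R+s$. Since $Q$ and $R'$ are flat over $R$, the minimal $Q$-free resolution of $R'$ reduces modulo $\m$ to that of $R'/\m R'$ over $Q/\m Q$. Hence $\pdim_QR'=s$.

Suppose that the kernel of $Q\to R'$ is not contained in the square of the maximal ideal. It is a nonzero ideal of finite projective dimension, so it contains a nonzerodivisor. By prime avoidance, it contains a nonzerodivisor outside the square of the maximal ideal. Factor this element out and repeat. By \ref{nagata}, we reach a ring $\overline Q=Q/(x_1,\dots,x_r)$, with $R'=\overline Q/J$ and $J$ inside the square of the maximal ideal, such that
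\[
p:=\pdim_{\overline Q}R'=s-r,\qquad\edim R'=\edim\overline Q=\edim R+p.
\]
This proves the first assertion.

Let $c=\lambda_j(R')$. We may assume that the initial scalar extension was chosen so that $\ell(R'/(z_1,\dots,z_j))=c$ for some $z_1,\dots,z_j$ in the maximal ideal. Then $\edim R'\le j+c$. If $p\ge c$, then $\edim R\le j$, and so $\lambda_j(R)=1$.

Suppose that $p<c$. Lift the $z_a$ to $Q$ and put $C=\overline Q/(z_1,\dots,z_j)$. Then $C/JC$ has length $c$, and $JC$ lies in the square of the maximal ideal $\m_C$. So $\edim C\le c$ and $\m_C^c\subseteq JC$. Let $G$ be the minimal $\overline Q$-free resolution of $R'$, tensored with $C$. Elements of $J$ act null-homotopically on the resolution, hence on $G$. Thus Lemma~\ref{lem-NIT} applies and gives $w_1,\dots,w_p$ such that
\[
Q/(x_1,\dots,x_r,z_1,\dots,z_j,w_1,\dots,w_p)
\]
has length bounded in terms of $c$. As $r+j+p=j+s$, this bounds $\lambda_{j+s}(Q)$. Now apply Lemma~\ref{lem-lambda}(4).
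\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $M\ne0$, and in (1) that $M_\p\neq0$.

\emph{Part (1) when $A$ is complete.} By Lemma~\ref{lem-basic}(3), we may assume that $A=S$ is complete and regular of dimension $n$. Let $c=\Psi(M)$ and $h=\operatorname{height}\p$. We bound $\Psi(M_\p)$. The number of generators and the projective dimension do not increase, and $\fa_i(M_\p)=\fa S_\p$ where $\fa=\fa_i(M)$. So fix $1\le i\le\pdim M_\p$ with $\fa\subseteq\p$.

Let $S'=S(\tau)$, with $\tau$ an $n\times n$ matrix. In the $i$-dimensional regular local ring $S'/(z_1,\dots,z_{n-i})$, the ideal generated by $\fa$ contains $\n^c$, so its multiplicity is at most $c^i$. Choose $f_1,\dots,f_i\in\fa S'$ whose images generate a minimal reduction of it. Then $C=S'/(f_1,\dots,f_i)$ is an excellent complete intersection, and
\[
e(C)\le\ell(C/(z_1,\dots,z_{n-i}))\le c^i.
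\]
Put $\p'=\p S'$. The ring $C_{\p'}$ is Cohen--Macaulay of dimension $h-i$. It maps onto $S'_{\p'}/\fa S'_{\p'}$, which is a scalar extension of $S_\p/\fa S_\p$. By Lemma~\ref{lem-lambda} and \ref{nagata},
\[
\lambda_{h-i}(S_\p/\fa S_\p)\le\lambda_{h-i}(C_{\p'})=e(C_{\p'})\le e(C)\le c^i.
\]
Theorem~\ref{key} now bounds $\size{M_\p}$ in terms of $\size M$.

\emph{Parts (2) and (3).} We may complete $(A,\m)$ and $B$. In (2), the case just proved allows us to localize $B$ at a minimal prime of $\m B$ and complete again. So in both parts we may assume that $B/\m B$ has finite length $r$. Put $L=M\otimes_AB$. Then $\mu(L)=\mu(M)$ and $\depth L=\depth M$. By Proposition~\ref{prop-lech},
\[
\edim A\le\edim B\le\edim A+r.
\]

The $j$th local cohomology module of $L$ is $H\otimes_AB$, where $H=\HH^j_\m(M)$. We claim that its annihilator is $\fb B$, where $\fb=\ann_AH$. Let $\fb_t$ be the annihilator of the finite length module $H_t=(0:_H\m^t)$. By flatness, $H_t\otimes_AB$ is a submodule of $H\otimes_AB$ with annihilator $\fb_tB$. The $\fb_t$ decrease and have intersection $\fb$. By Chevalley's lemma, for each $N$ we have $\fb_t\subseteq\fb+\m^N$ when $t$ is large. Hence $\bigcap_t\fb_tB=\fb B$, which proves the claim.

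If $\fb\ne A$, then $A/\fb\to B/\fb B$ is flat and local with closed fiber of length $r$. By Proposition~\ref{prop-lech}, $\lambda_j(A/\fb)$ is bounded in terms of $\lambda_j(B/\fb B)$. By Lemma~\ref{lem-lambda}(3), $\lambda_j(B/\fb B)\le r\lambda_j(A/\fb)$. Parts (2) and (3) now follow from Corollary~\ref{cor-intrinsic}.

\emph{Part (1) in general.} Choose a prime $\q$ of $\widehat A$ lying over $\p$. The complete case bounds the size of $\widehat M_\q$ in terms of $\size{\widehat M}=\size M$. Apply (2) to $A_\p\to\widehat A_\q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem-basic}(1), a sheaf has finitely many graded Betti tables if and only if the sizes of its stalks are bounded. The implications (2)$\Rightarrow$(1)$\Rightarrow$(4) are trivial. The implication (4)$\Rightarrow$(1) follows from Theorem~\ref{thmB}(2). For (1)$\Rightarrow$(3), apply (1) to $\cO_Z$ and use Lemma~\ref{lem-basic}(3).

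(3)$\Rightarrow$(1). Condition (3) passes to open subschemes, so we may assume that $X=\Spec R$. Fix a prime $\p$. Call an $R$-module $M$ \emph{good} if $\size{M_\q}_{R_\q}$ is bounded as $\q$ ranges over some nonempty open subset of $\V(\p)$. By Noetherian induction on closed subsets of $X$, it suffices to prove that every module is good, for every choice of $\p$.

A module with $M_\p=0$ is good. The module $R/\p$ is good by (3) and Lemma~\ref{lem-basic}(3), since $\edim R_\q-\edim(R/\p)_\q$ is at most the number of generators of $\p$. By Corollary~\ref{cor-devissage}(1), an extension of good modules is good. A prime filtration therefore shows that $M$ is good whenever $M_\p$ has finite length.

Now let $\dim M_\p>0$, and argue by induction on this dimension. The submodule $\Gamma_\p(M)$ of elements killed by a power of $\p$ is good by the previous paragraph. No associated prime of $M'=M/\Gamma_\p(M)$ contains $\p$, so some $y\in\p$ is $M'$-regular. By induction $M'/yM'$ is good. Then $M'$ is good by Corollary~\ref{cor-devissage}(2), and $M$ is good by Corollary~\ref{cor-devissage}(1).

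(3)$\Rightarrow$(2). By what we just proved, it suffices to verify (3) for a scheme $Y$ of finite type over $X$. Let $Z'\subseteq Y$ be an integral closed subscheme, and let $Z$ be the reduced closure of its image in $X$. Choose nonempty affine open subsets $\Spec R\subseteq Z$ and $\Spec R'\subseteq Z'$, the second mapping into the first, so that the spread is bounded on $\Spec R$. Then $R\subseteq R'$ is an extension of domains of finite type.

Let $t_1,\dots,t_m\in R'$ be a transcendence basis for the extension of fraction fields. There is a nonzero $g\in R[t]$ such that $R'_g$ is free of some finite rank $r$ over $R[t]_g$. The spread is bounded on $\Spec R[t]$ by Lemma~\ref{lem-basic}(2). The local homomorphisms induced by $R[t]_g\to R'_g$ are flat, with closed fibers of length at most $r$. By Theorem~\ref{thmB}(3), the spread is bounded on $\Spec R'_g$.

We turn to constructibility. Suppose that every integral closed subscheme has a nonempty regular open subset. By \cite[Theorem 2.1]{DJKN}, applied on an affine open subset of $X$ on which the subscheme is regular, the table of a coherent sheaf is constant on a nonempty open subset of each integral closed subscheme. Constructibility follows by Noetherian induction, as in that paper.

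Conversely, let $Z$ be an integral closed subscheme and suppose that the loci for the sheaf $\cO_Z$ are constructible. Then the table at the generic point of $Z$ also occurs on a nonempty open subset of $Z$. This is the table of a Koszul complex on linear forms. So at each point $z$ of that subset, $\gr\cO_{Z,z}$ is a polynomial ring modulo linear forms, and $\cO_{Z,z}$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Every point of a Noetherian scheme specializes to a closed point, so the first assertion follows from Theorem~\ref{thmB}(1) and Lemma~\ref{lem-basic}(1). The spectrum of a Noetherian semilocal ring has finitely many closed points, so it satisfies condition (1) of Theorem~\ref{thmA}, and therefore also condition (2). Finally, the regularity of a local ring is at most its spread. So is its codepth $\edim-\depth$, by \ref{lift} and the Auslander--Buchsbaum formula.
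\end{proof}

\subsection{An application to Cohen--Macaulay rings}
Multiplicity does not bound the Betti table of a general local ring, as the rings $k[[x,y]]/(x^2,xy^r)$ show. For Cohen--Macaulay rings it bounds every term in Corollary~\ref{cor-intrinsic}.

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $(A,\m)$ be Cohen--Macaulay of dimension $d$ and multiplicity $e$. We may assume that $A$ is complete. By Lemma~\ref{lem-lambda}(2), $\lambda_d(A)=e$. This gives Abhyankar's inequality $\edim A-\depth A\le e-1$, and also $\lambda_d(A/\ann\HH^d_\m(A))\le e$. The other local cohomology modules vanish. By Corollary~\ref{cor-intrinsic}, $\size A$ is bounded in terms of $e$, and Lemma~\ref{lem-basic}(1) finishes the proof.
\end{proof}

In particular, these rings have finitely many $h$-polynomials, and both $\reg(A)$ and $\dim A-\depth\gr A$ are bounded in terms of $e$ alone. The graded Betti table determines the multiplicity. Hence the structure sheaf of a Cohen--Macaulay Noetherian scheme, even one of infinite dimension, has finitely many graded Betti tables if and only if its multiplicities are bounded.

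\end{document}
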